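# D-brane Superpotentials and the Quantization of Normal Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which rational functions of a root of the modulus $z$ occur as inhomogeneous Picard–Fuchs terms of algebraic cycles. We do this for the mirror of every Calabi–Yau complete intersection of odd dimension at least three in projective space. If all degrees are odd, these terms are the integer multiples of an explicit constant times $\sqrt z$. Otherwise they vanish. On the mirror quintic the generator is one half of the Morrison–Walcher term, while one quarter of that term belongs to an integral normal function that comes from no cycle. We also show that the inhomogeneous terms of all cycles form a free abelian group.

## 1 Introduction

The rational curves on the quintic are counted by solutions of the Picard–Fuchs equation $\mathcal L\varpi=0$ of its mirror. Walcher [1] proposed that disks ending on the real quintic are counted by a solution of an inhomogeneous version of this equation, and this was proved in [2]. Morrison and Walcher [3] then found the B-model source of the inhomogeneity. They exhibited two curves $C_\pm$ on the mirror quintic and showed, by a Griffiths–Dwork computation, that
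$$
\mathcal L\int_\Gamma\Omega=\frac{15}{16\pi^2}\sqrt z,\qquad \partial\Gamma=C_+-C_-. \tag{1.1}
$$

The computation has since been carried out for weighted hypersurfaces [4, 5], for several complete intersection threefolds [6], and for other curves on the mirror quintic [7]. Relative periods give another approach [8]. In higher dimension, Jinzenji and Shimizu [9] found the corresponding hypergeometric series for hypersurfaces and studied the chain integrals by direct integration. Golyshev and Kerr [10, 11] have studied normal functions of hypergeometric variations and their base changes by Hodge theory.

These works either start from a chosen cycle or compare cycles with normal functions over $\mathbb Q$. They leave open which inhomogeneous terms a D-brane can produce at all. In particular, one would like to know whether the constant in (1.1) is the smallest possible.

We answer this for all terms that are rational functions of some $z^{1/m}$, with no assumption on the field of definition of the cycle. Consider the mirror of a Calabi–Yau complete intersection of degrees $d_1,\dots,d_r$ and dimension $2k-1\ge3$. If all degrees are odd, the terms that occur are exactly
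$$
\mathbb Z\cdot f_0,\qquad f_0=\frac{d_1!!\cdots d_r!!}{2\,(4\pi)^k}\,\sqrt z. \tag{1.2}
$$
If some degree is even, only zero occurs. The right side of (1.1) is $2f_0$. Hodge theory alone would allow $2^{1-k}f_0$, so (1.2) is a constraint specific to algebraic cycles.

For arbitrary algebraic inhomogeneities we prove a finiteness theorem. It implies that the Griffiths group of a very general mirror quintic is infinite modulo every prime. Earlier non-divisibility results of this type, such as [12, 13], use reduction to positive characteristic. To our knowledge the sharp statement (1.2) and the finiteness theorem are new even for the quintic.

The main idea is that the inhomogeneous term is an intersection number on a Fermat variety that covers the total space of the family. Equation (1.1) then reduces to counting four planes that meet a sphere, and the lower bound comes from equivariant K-theory. The passage to Fermat varieties follows Shioda [14]; see [15] for its use with hypergeometric regulators. K-theoretic obstructions to algebraicity go back to Atiyah and Hirzebruch [16]. Degenerations were used to obstruct integral classes on abelian varieties in [17].

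Section 2 collects the facts on normal functions that we need, and section 3 describes the mirror family, with some geometric details deferred to the appendix. Section 4 states the results and derives the inhomogeneous equation. Section 5 proves the integrality statements, and section 6 concludes.

## 2 Normal Functions and Chains

### 2.1 Admissible normal functions

Consider a smooth projective family of dimension $n=2k-1$ over a smooth algebraic curve $S$, with a relative holomorphic $n$-form $\Omega$. Let $Z$ be a homologically trivial $(k-1)$-dimensional cycle on the generic fiber, with rational coefficients. Integration over a chain $\Gamma$ with $\partial\Gamma=Z$ is a functional on $F^kH^n$. Modulo periods, this functional is the normal function $\nu_Z$. We use three standard facts [18, 19].

**(N1)** $\nu_Z$ is holomorphic on all of $S$, transversal, and admissible.

**(N2)** Let $q$ be a coordinate at a puncture with unipotent monodromy. Then there is a rational chain $\Gamma$ whose class is invariant under the local monodromy. The corresponding lift of $\nu_Z$ extends holomorphically in Deligne's canonical extension. So if all periods of $\Omega$ are $O(|q|^e|\log q|^M)$, then $\int_\Gamma\Omega$ is $q^e$ times a holomorphic function.

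**(N3)** If $H^n$ has no monodromy invariants, an admissible normal function with zero class in $H^1(S,H^n_{\mathbb Q})$ is torsion.

### 2.2 Linking numbers

Let $Y$ be a fiber. We regard a bounding chain as an element of
$$
H_n(Y,|Z|;\mathbb Q)\cong H^n(Y\setminus|Z|;\mathbb Q). \tag{2.1}
$$
Suppose that $Z$ has integer coefficients on a Zariski open set $Y^\circ$. By general position, a class $\gamma\in H_n(Y^\circ;\mathbb Z)$ has a representative disjoint from $|Z|$. Changing the representative changes $\Gamma\cdot\gamma$ by the intersection of $Z$ with an integral chain in $Y^\circ$. Therefore
$$
\Gamma\cdot\gamma\in\mathbb Q/\mathbb Z \tag{2.2}
$$
is well defined. It is preserved by parallel transport. We write $\equiv$ for equality modulo $\mathbb Z$.

## 3 Complete Intersections and their Mirrors

### 3.1 The family

Fix degrees $d_1,\dots,d_r\geq2$ and put $N=\sum d_\alpha$. We assume throughout that
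$$
N-r=2k,\qquad k\ge2,\qquad n=2k-1 .
$$
Divide $\{1,\dots,N\}$ into blocks $I_\alpha$ of sizes $d_\alpha$. In the form given in [20], the mirror of the complete intersection of these degrees in $\mathbb P^{N-1}$ is the fiber $Y_z^\circ$ of
$$
z=y_1\cdots y_N:\quad U=\Big\{y\in(\mathbb C^*)^N:\ \sum_{i\in I_\alpha}y_i=1\text{ for all }\alpha\Big\}\longrightarrow\mathbb C^*. \tag{3.1}
$$
For each block take the form $dy_1\cdots dy_{d_\alpha-1}/(y_1\cdots y_{d_\alpha})$ in the variables of that block. Let $\omega$ be the product of these forms, and put
$$
\Omega=(2\pi \mathrm i)^{-n}\,\omega/d\log z .
$$

Identify $(\mathbb C^*)^N$ with $(\mathbb C^*)^{N-1}\times\mathbb C^*_z$. Compactify the first factor by a smooth projective fan that refines the normal fans of the $r$ equations. Let $\mathcal Y\to\mathbb C^*$ be the closure of $U$, with fibers $Y_z$. The torus orbits divide $Y_z\setminus Y_z^\circ$ into *boundary strata*. The appendix proves the following.

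**(G1)** $\mathcal Y$ is smooth, and $z$ is a submersion along every boundary stratum. The only critical point is $y_i=1/d_\alpha$ for $i\in I_\alpha$. It is nondegenerate and has value $z_*=\prod d_\alpha^{-d_\alpha}$. The form $\Omega$ is holomorphic on the smooth fibers.

**(G2)** $H_{2k-2}(Y_z;\mathbb Q)$ is spanned by closures of boundary strata, each defined over $\mathbb C(z)$.

**(G3)** The local system $H_n(Y_z;\mathbb C)$ is irreducible. Integration of $\Omega$ identifies it with the solutions of
$$
\mathcal L=\theta^{2k}-z\prod_{\alpha}d_\alpha\prod_{l=1}^{d_\alpha-1}(d_\alpha\theta+l),\qquad\theta=z\frac{d}{dz}. \tag{3.2}
$$

### 3.2 Periods and monodromy

For $0\le a<1$ put
$$
A(x)=\frac{\prod_\alpha\Gamma(1+d_\alpha x)}{\Gamma(1+x)^N},\qquad \varpi_a(z)=\sum_{l\ge0}A(l+a)\,z^{l+a}.
$$
The recursion for $A(x+1)/A(x)$ gives
$$
\mathcal L\varpi_a=a^{2k}A(a)\,z^a. \tag{3.3}
$$

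The positive real locus $\Delta\subset U$ is a product of open simplices, and $\log z$ is strictly concave on it. It is therefore the Lefschetz thimble of the critical point. For $0<z<z_*$ the sphere $\delta=\Delta\cap Y_z$ is the vanishing cycle. We write $\varpi_\delta$ for its period.

Near a vertex of $\bar\Delta$ there are coordinates $\xi_1,\dots,\xi_{2k}$ in which $z=\xi_1\cdots\xi_{2k}$ and $\Delta=\{\xi_i>0\}$. Fixing all $|\xi_i|$ gives a torus $T\subset Y_z^\circ$ that meets $\delta$ transversally in one point. The coefficient of $z^l$ in $\int_T\Omega$ is the residue of $z^{-l}\omega$ at the vertex. By the multinomial theorem this residue is $A(l)$, so $\int_T\Omega=\varpi_0$.

We base all loops at a small $z>0$. Let $u$ be the monodromy around $0$. Let $\sigma$ be the monodromy around $z_*$, reached along the real axis. Choose the sign of the intersection form and the orientation of $\delta$ so that
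$$
\sigma\gamma=\gamma+(\gamma\cdot\delta)\,\delta,\qquad T\cdot\delta=1. \tag{3.4}
$$
By (G1), this Picard–Lefschetz formula holds already in $H_n(Y_z^\circ;\mathbb Z)$.

We also need the following known property of the series $\varpi_a$ (compare [21]):
$$
(\sigma-1)\varpi_a=\varpi_\delta\qquad\text{for all }a. \tag{3.5}
$$
For $a=0$ this is (3.4). For $a>0$, the hypergeometric operator $(\theta-a)\mathcal L$ has order $2k+1$ and has $2k$ independent solutions holomorphic at $z_*$ [22]. Stirling's formula gives $A(x)\sim \mathrm{const}\cdot x^{-k}z_*^{-x}$. Hence $\theta^k\varpi_a\sim \mathrm{const}/(1-z/z_*)$ as $z\uparrow z_*$, with a nonzero constant independent of $a$. So $\varpi_a-\varpi_0$ is holomorphic at $z_*$, which proves (3.5).

Let $\mathcal W=\sum_{a>0} c_a\varpi_a+h$ be a finite sum with $\mathcal Lh=0$. Define numbers $\ell_j(\mathcal W)$ for $j\in\mathbb Z$ by
$$
(\sigma-1)u^j\mathcal W=\ell_j(\mathcal W)\,\varpi_\delta .
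$$
Since $u$ is unipotent on periods, (3.5) gives
$$
\ell_j(\mathcal W)=\sum_{a>0}c_a\,e^{2\pi \mathrm i aj}+(\text{a polynomial in $j$ of degree}<2k). \tag{3.6}
$$
On sequences we use the difference operator $(D\ell)_j=\ell_j-\ell_{j+1}$.

### 3.3 Cycles

From now on a *cycle* is an integral algebraic cycle of dimension $k-1$ on the geometric generic fiber. Equivalently, it is a family of cycles over any finite branched cover of the $z$-line. We fix a branch for small $z>0$, with $z^{1/m}>0$. Loops act on cycles by continuation. They are drawn so as to avoid the finitely many values of $z$ where the cycles in question degenerate.

Let $C$ be a cycle. By (G2) there are a rational combination $B$ of boundary strata and a rational chain $\Gamma$ with $\partial\Gamma=C-B$. We call $\Gamma$ a *chain for $C$*, and put
$$
\mathcal W=\int_\Gamma\Omega,\qquad f_C=\mathcal L\mathcal W. \tag{3.7}
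$$
The function $f_C$ does not depend on $\Gamma$, and it is algebraic by (N1) and (N2). We will see in section 4.2 that it does not depend on $B$. It vanishes if $C$ is algebraically trivial, because $\Gamma$ can then be taken inside a subvariety of dimension $k<n$.

Let $\mathcal I$ be the group of all $f_C$. Let $\mathcal I_0$ be the subgroup coming from cycles that vanish in integral homology, which is the setting of [3]. The group $\mathcal I_0$ does not depend on the smooth projective model. Indeed, pulling back to a common resolution and pushing forward preserves both homological triviality and $\int_\Gamma\Omega$ modulo periods.

Suppose all $d_\alpha$ are odd. In each block set the last variable equal to $1$, and group the others into pairs $(y_i,y_{i'})$. This gives $k$ pairs in all. Define $C_\pm$ as the closures of
$$
y_{\rm last}=1,\qquad y_{i'}=-y_i,\qquad \mathrm i^k\prod_{\rm pairs}y_i=\pm\sqrt z. \tag{3.8}
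$$
For the quintic, the substitution $y_i=x_i^5/(5\psi x_1\cdots x_5)$ with $z=(5\psi)^{-5}$ identifies these with the curves of [3].

### 3.4 The Fermat cover

Let $\mathcal Y_m\supset U_m$ be the pullbacks of $\mathcal Y\supset U$ under $z=s^m$. Setting $y_i=x_i^m$ and $s=x_1\cdots x_N$ leads to a product of affine Fermat varieties,
$$
V=\Big\{x\in\mathbb C^N:\ \sum_{i\in I_\alpha}x_i^m=1\text{ for all }\alpha\Big\}.
$$
Let $g_i$ multiply $x_i$ by $e^{2\pi\mathrm i/m}$. These elements generate $\tilde G=\mu_m^N$. Let $G\subset\tilde G$ be the subgroup fixing $s$. Then $V\setminus\{s=0\}\to U_m$ is an unramified $G$-cover.

By Pham [23], $V$ retracts onto $J=\{x\in V:\text{all }x_i^m\ge0\}$. This is the union of the $\tilde G$-translates of a copy of $\bar\Delta$. It carries the $2k$-cycles
$$
\Pi_j=g_1^{\,j}\prod_{i=1}^N(1-g_i)\,\bar\Delta. \tag{3.9}
$$

We recall the cohomology of $V$ from [23, 24]. Apart from $H^0$, the $G$-invariant part lies in degree $2k$. It is a sum of $\tilde G$-eigenlines, spanned by $z^a\omega$ for $a=\frac1m,\dots,\frac{m-1}m$. The line with label $a$ has weight $2k$ if and only if no $ad_\alpha$ is an integer. In that case its Hodge type is
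$$
(2k-q,\,q),\qquad q=\sum_\alpha\lfloor ad_\alpha\rfloor. \tag{3.10}
$$

We can move $\Pi_j$ off $\{s=0\}$ by Pochhammer's construction (compare [25]). Let $t\in\mathbb R^N$ range over the product of the spheres $\sum_{i\in I_\alpha}|t_i|=1$. Let $\vartheta$ equal $0$ on $[\epsilon,1]$ and $2\pi$ on $[-1,-\epsilon]$, and be linear in between. Put
$$
\eta_i=\log\max(|t_i|,\epsilon)+\mathrm i\vartheta(t_i),\qquad \log y_i=\eta_i-\log\sum_{l\in I_\alpha}e^{\eta_l}\quad(i\in I_\alpha).
$$
The sum is within $2N\epsilon$ of $1$, and we take its principal logarithm. Adding $2\pi\mathrm ij$ to $\log y_1$ gives a cycle $P_j$ on which all $\log y_i$ are defined.

As $\epsilon\to0$, the image of $P_j$ in $V$ deforms to $\Pi_j$. On the part where some $|t_i|<\epsilon$, we have $z=O(\epsilon)$. So for fixed small $z_0>0$ and smaller $\epsilon$, on the cover where $\log z$ is defined,
$$
P_j=\sum_{q=0}^N(-1)^q\binom Nq\Delta_{j+q}\quad\text{relative to }\{|z|\le z_0\}. \tag{3.11}
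$$
Here $\Delta_j$ is the lift of $\Delta$ with $\arg z=2\pi j$.

## 4 Main Computation

With $f_0$ as in (1.2), our results are the following.

**(A)** *If all $d_\alpha$ are odd, then $f_{C_\pm}=\pm f_0$, up to interchanging the labels. Thus, for a rational chain with $\partial\Gamma=C_+-C_-$,*
$$
\mathcal L\int_\Gamma\Omega=\frac{d_1!!\cdots d_r!!}{(4\pi)^k}\sqrt z. \tag{4.1}
$$

**(B)** *The group $\mathcal I\cap\bigcup_m\mathbb C(z^{1/m})$ is $\mathbb Zf_0$ if all $d_\alpha$ are odd, and zero otherwise. For hypersurfaces the same holds for $\mathcal I_0$.*

**(C)** *For every finite extension $E$ of $\mathbb C(z)$, the group $\mathcal I\cap E$ is finitely generated. The group $\mathcal I$ is free abelian. The Griffiths group of a very general mirror quintic has a free abelian direct summand of infinite rank.*

**(D)** *If all $d_\alpha$ are odd, there is an integral admissible normal function over $\mathbb C(\sqrt z)$ with inhomogeneous term $2^{1-k}f_0$. It is not the normal function of a cycle over any finite cover, even modulo torsion.*

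### 4.1 Sketch of computation

For a cycle defined over $\mathbb C(z^{1/m})$, growth estimates show that $\mathcal W$ is a combination of periods and the series $\varpi_a$. By (3.6), the coefficients are determined by the monodromy at the conifold points. That monodromy is measured by intersection with the thimbles $\Delta_j$, and (3.11) assembles the thimbles into closed cycles. This gives (A), and it gives (B) up to rational multiples. The denominators are controlled in section 5.

### 4.2 The inhomogeneous term as an intersection number

Let $C$ be defined over $\mathbb C(s)$, where $s^m=z$. Let $\mathcal C$ and $\mathcal B$ be the closures of $C$ and $B$ in $\mathcal Y_m$. Let $\tilde{\mathcal C}$ be the closure in $V$ of the pullback of $\mathcal C\cap U_m$, and put $p_j=\tilde{\mathcal C}\cdot\Pi_j$. We claim that, for a suitable orientation of $\Delta$,
$$
f_C=\sum_{a=1/m}^{(m-1)/m}c_a\,a^{2k}A(a)\,z^a,\qquad c_a=\frac{1}{m\,(1-e^{2\pi\mathrm ia})^N}\sum_{j=0}^{m-1}p_j\,e^{-2\pi\mathrm iaj}. \tag{4.2}
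$$

We first find the shape of $f_C$, by an argument of the type used in [10, 11]. By (N1), $f_C$ is holomorphic in $s$ away from $z=0,z_*,\infty$. We apply (N2) at each of these points.

- The exponents of $\mathcal L$ at $z_*$ are $0,1,\dots,2k-2$ and $k-1$. So some choice of $\mathcal W$ is holomorphic there, and hence so is $f_C$.
- The exponents at $0$ all vanish. So some choice of $\mathcal W$ is holomorphic in $s$, and (3.2) shows that $f_C$ vanishes at $s=0$.
- The exponents $l/d_\alpha$ at infinity are positive. After a further base change, some choice of $\mathcal W$ is holomorphic and vanishes there. Hence $f_C=o(|z|)$.

Thus $f_C$ is a linear combination of $s,\dots,s^{m-1}$. For $m=1$ it is zero, which shows that (3.7) does not depend on $B$. By (3.3) we can write $\mathcal W=\sum c_a\varpi_a+h$ with $\mathcal Lh=0$. It remains to identify the $c_a$.

Let $\hat{\mathcal Y}$ be the pullback of $\mathcal Y$ to the $\log z$-plane. Its part over $|z|\le z_0$ retracts onto the base fiber $Y$. The chain $\Gamma$ trivializes the class of $\mathcal C-\mathcal B$ on $Y$. It therefore defines a lift $\zeta\in H^{2k}(\hat{\mathcal Y},Y;\mathbb Q)$ of that class. We show that
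$$
\zeta(\Delta_j)=\ell_j(\mathcal W). \tag{4.3}
$$
Adding a closed cycle $\gamma$ to $\Gamma$ changes the right side by $(u^j\gamma)\cdot\delta$. It changes the left side by the same amount up to a universal sign, which we remove by orienting $\Delta$. For a given $j$ we may therefore assume $\zeta(\Delta_j)=0$.

Let $W$ be the part of $\hat{\mathcal Y}$ over a thin disk containing the path from the base point to the $j$-th critical value. Up to homotopy, $W$ is $Y$ with the single cell $\Delta_j$ attached. So $\zeta$ vanishes in $H^{2k}(W,Y;\mathbb Q)$. This means that the trivialization $\Gamma$ extends over $W$. Restricting the extension to the fibers gives bounding chains with no monodromy around the critical value. Hence $\ell_j(\mathcal W)=0$, and (4.3) follows.

Now evaluate $\zeta$ on $P_j$. This cycle avoids $\mathcal B$, and in $V$ it is homologous to $\Pi_j$. By (3.11), (4.3) and (3.6),
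$$
p_j=(D^N\ell)_j=\sum_ac_a(1-e^{2\pi\mathrm ia})^Ne^{2\pi\mathrm iaj},
$$
because $N>2k$. Fourier inversion gives (4.2). In particular, $f_C$ depends only on the restriction of $C$ to $Y_z^\circ$.

### 4.3 The cycles $C_\pm$

Take $m=2$. Then $V$ is a product of affine quadrics, and $\Pi_0=-\Pi_1$ is its real locus, a product of spheres. The preimage of $C_+\cup C_-$ consists of the $2^{k+r}$ affine $k$-planes
$$
x_{i'}=\pm\mathrm i\,x_i,\qquad x_{\rm last}=\pm1 .
$$
The product of the signs decides whether a plane lies over $C_+$ or over $C_-$. So $\tilde{\mathcal C}_+$ is a single $G$-orbit of $2^{k+r-1}$ planes.

Each plane meets the real locus only at the point where all paired coordinates vanish, and the intersection is transverse. Elements of $G$ change an even number of signs, so they preserve the orientation of $\Pi_0$. All intersections therefore have the same sign. This gives
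$$
p_0=-p_1=\pm2^{k+r-1},\qquad c_{1/2}=2^{-N}p_0=\pm2^{-k-1}.
$$
For odd $e$ we have $\Gamma(1+e/2)=e!!\,2^{-(e+1)/2}\sqrt\pi$. It follows that
$$
2^{-k-1}\varpi_{1/2}=\frac1{2\pi^k}\sum_{e\ \rm odd}\frac{\prod_\alpha(d_\alpha e)!!}{(e!!)^N}\,z^{e/2},\qquad \mathcal L\big(2^{-k-1}\varpi_{1/2}\big)=f_0. \tag{4.4}
$$
Since $C_-=uC_+$, we have $f_{C_-}=-f_{C_+}$, and (G2) shows that $C_+-C_-$ bounds over $\mathbb Q$. This proves (A).

For the quintic, (4.1) is (1.1). For two cubics, $f_0=9\sqrt z/(32\pi^2)$. This confirms the value in [6, (2.28)], which was obtained with an assumed prescription for the orbifold singularities. For all threefolds of odd degrees, the series (4.4) is proportional to $\varpi_0$ times the disk potential of the real locus [2, 26].

### 4.4 No other exponents occur

Suppose $c_a\ne0$ in (4.2), and let $e\ge2$ be the denominator of $a$. The $p_j$ are rational, so Galois conjugation gives $c_{1/e}\neq0$ and $c_{1-1/e}\ne0$. The class of $\tilde{\mathcal C}$ therefore has a nonzero component in the eigenline with label $1/e$.

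The $\tilde G$-translates of this class span a Hodge substructure of type $(k,k)$, so the eigenline has that type. By (3.10), $e$ divides no $d_\alpha$, and
$$
k=\sum_\alpha\lfloor d_\alpha/e\rfloor\le\sum_\alpha\frac{d_\alpha-1}e=\frac{2k}e .
$$
Hence $e=2$ and all $d_\alpha$ are odd. Moreover $c_{1/2}$ is rational by (4.2).

Now let $C$ be any cycle with $f_C\in\mathbb C(s)$. The sum of its conjugates over $\mathbb C(s)$ is defined over $\mathbb C(s)$, and its inhomogeneous term is a positive integer multiple of $f_C$. We conclude that
$$
f_C\in\mathbb Qf_0\ \text{ if all $d_\alpha$ are odd},\qquad f_C=0\ \text{ otherwise}. \tag{4.5}
$$

## 5 Integrality

Call a chain for $C$ *invariant* if its class (2.1) is fixed by some power of $u$. Such chains exist by (N2). A chain with $\int_\Gamma\Omega=0$ identically is invariant: if $u^m$ fixes $C$, then $(u^m-1)\Gamma$ is a closed cycle with zero period, and it vanishes by (G3).

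We prove two congruences for an invariant chain $\Gamma$ for an arbitrary cycle $C$. They are
$$
\Gamma\cdot T\equiv0 \tag{5.1}
$$
and
$$
D^{k+1}\lambda\equiv0,\qquad\text{where }\lambda_j=(u^j\Gamma)\cdot\delta. \tag{5.2}
$$
Both are local at $z=0$. In proving them we choose $m$ so that $s=z^{1/m}$ is a local coordinate on a curve over which $C$ is defined, and so that $u^m\Gamma=\Gamma$. We work over a punctured $s$-disk on which the family, its boundary and $|C|$ are topologically locally trivial. We put $Z=C-B$.

### 5.1 The torus

We first find a good representative of $T$. Near a vertex of $\bar\Delta$, the base change is the toric variety $s^m=\xi_1\cdots\xi_{2k}$. Choose a nonzero function $g(\xi)$ that vanishes on $|C|\cap U$. Choose a unimodular cone of full dimension in the interior of the normal cone to a vertex of the Newton polyhedron of $g$.

This cone defines a smooth chart. In it, $s$ is a primitive monomial involving all $2k$ coordinates, and $g$ is a monomial times a unit near the origin. So the Milnor fiber $M$ of $s$ at the origin lies in $Y^\circ\setminus|C|$. It retracts onto a torus on which all $|\xi_i|$ are constant, and this torus represents $T$.

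Restriction from the limit mixed Hodge structure,
$$
H^n_{\lim}(Y\setminus|Z|)\longrightarrow H^n(M)=\mathbb Q(-n), \tag{5.3}
$$
is a morphism of mixed Hodge structures. It is the map from the global cohomology of the nearby cycles to a stalk, on any proper model containing our chart [27]. There is also an exact sequence
$$
0\to H^n_{\lim}(Y)\to H^n_{\lim}(Y\setminus|Z|)\to\bigoplus\mathbb Q(-k),
$$
with one summand for each component of $|Z|$.

The kernel of the monodromy logarithm on $H^n_{\lim}(Y)$ has weights at most $n$. Its kernel on the middle term therefore has weights at most $2k$, and this kernel contains $\Gamma$. Since $k\ge2$, we have $2k<2n$. So (5.3) kills $\Gamma$, which proves (5.1).

### 5.2 Equivariant K-theory

We begin with a topological statement. For any $\kappa\in K^0_G(J)$, put $p_j=\langle\mathrm{ch}_k\,\kappa,\Pi_j\rangle$. Then
$$
D^kp=D^Nb\quad\text{for some $m$-periodic integer sequence }b. \tag{5.4}
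$$

The space $J$ is a cell complex with one $\tilde G$-orbit of cells over each face $\phi$ of $\bar\Delta$. Write $J^q$ for its $q$-skeleton. If $\phi$ is a proper face, then some $x_i$ vanishes over $\phi$, and $g_i$ fixes all cells over $\phi$ pointwise. Since $g_i$ generates $\tilde G/G$, the group $G$ permutes these cells transitively, with some stabilizer $G_\phi$. So for $q<2k$,
$$
K^0_G(J^q,J^{q-1})=\bigoplus_{\dim\phi=q}K^{-q}_{G_\phi}(\mathrm{pt}).
$$
This group is zero for odd $q$. Moreover $g_1^*$ acts trivially on it. Indeed, $g_1g_i^{-1}$ lies in the abelian group $G$ and so acts trivially on $K_G$, while $g_i$ is the identity over $\phi$.

Hence a class that vanishes on $J^{q-1}$ also vanishes on $J^q$ when $q$ is odd. When $q<2k$ is even, it does so after applying $1-g_1^*$. There are $k$ such even values of $q$. So $(1-g_1^*)^k\kappa$ vanishes on $J^{2k-1}$, and it comes from
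$$
K^0_G(J,J^{2k-1})=\bigoplus_{j\in\mathbb Z/m}\tilde K^0(S^{2k}).
$$
By Bott's integrality theorem, its Chern character takes an integer value $b_j$ on each top cell with $\arg s=2\pi j/m$. Evaluating on (3.9) gives (5.4).

We apply this to the cycle. Let $J_-=J\cap\{z\le z_0\}$ for small $z_0$, and let $\partial J_-$ be its part over $z_0$. The group $G$ acts freely near $\partial J_-$. The quotient $\partial J_-/G$ consists of $m$ copies of $\delta$, one in each fiber over $z_0$. Move these spheres off $|C|$ inside their fibers, and extend the motion to an equivariant perturbation $\iota$ of the inclusion of $J_-$. Using the moved spheres, $\lambda$ becomes an $m$-periodic sequence of rational numbers.

The cycle $\tilde{\mathcal C}$ is defined on the part of $V$ where $|s|$ is small. It is an integer combination of $G$-invariant analytic sets of codimension $k$. Equivariant locally free resolutions of their structure sheaves give a class in $K^0_G$ supported on $|\tilde{\mathcal C}|$. Its $k$-th Chern character is $[\tilde{\mathcal C}]$ by [16]. Pulling back by $\iota$ gives a class in $K_G^0(J_-,\partial J_-)$, which we extend by zero to $\kappa\in K^0_G(J)$.

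For this $\kappa$, the number $p_j$ is the intersection of $\tilde{\mathcal C}$ with $\iota(\Pi_j\cap J_-)$. Keeping its boundary fixed, deform this chain to the corresponding part of $P_j$, which lies over the punctured disk. Since $\Gamma$ is invariant, the Wang sequence extends it to a cohomology class on the complement of $|Z|$ over the punctured disk, with residue $Z$. The intersection number is, up to sign, the value of this class on the boundary of the chain. By (3.11),
$$
p=\pm D^N\lambda .
$$
Now (5.4) gives $D^N(D^k\lambda\mp b)=0$. A periodic sequence killed by a power of $D$ is constant. Hence $D^{k+1}\lambda=\pm Db$, which proves (5.2).

### 5.3 The minimal inhomogeneous term

We now prove (B). By (4.5) we may assume that all $d_\alpha$ are odd and that $f_C=2^{k+1}cf_0$ with $c\in\mathbb Q$. The only periods fixed by a power of $u$ are the multiples of $\varpi_0$. So for an invariant chain, (4.4) gives
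$$
\int_\Gamma\Omega=c\,\varpi_{1/2}+c'\varpi_0,\qquad c'\in\mathbb C .
$$
Some power $\sigma^e$ fixes $C$. Then $(\sigma^e-1)\Gamma$ is a rational cycle with period $e(c+c')\varpi_\delta$. So $c'$ is rational.

By (3.5), the rational chain
$$
\Gamma'=\sigma\Gamma-\Gamma-(c+c')\delta
$$
has zero integral. It is therefore an invariant chain for the cycle $\sigma C-C$. We apply (5.1) to it, using $\sigma^{-1}T=T-\delta$ and $\delta\cdot T=-1$:
$$
0\equiv\Gamma'\cdot T\equiv\Gamma\cdot(T-\delta)-\Gamma\cdot T+(c+c').
$$
Thus $\lambda_0\equiv c+c'$. The same argument for the cycle $u^jC$ gives $\lambda_j\equiv(-1)^jc+c'$. Then (5.2) says that $2^{k+1}c\in\mathbb Z$. Together with (A), this proves (B) for $\mathcal I$.

For hypersurfaces we must still show that $f_0\in\mathcal I_0$. Here $N=2k+1$. Put $z=(N\psi)^{-N}$ and $t_i=N\psi y_i$. The family becomes $\sum t_i=N\psi$, $\prod t_i=1$. Its toric compactification is smooth over the whole disk $|\psi|<1$, since the constant term enters no boundary stratum (see the appendix). A loop around $\psi=0$ therefore acts trivially on integral homology. As it exchanges $C_+$ and $C_-$, we get $2f_0\in\mathcal I_0$.

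Next consider the hypersurface $\sum x_i^N=N\psi\prod x_i$ in $\mathbb P^{N-1}$. Its intersection with the linear space $x_1+x_2=\dots=x_{2k-1}+x_{2k}=0$ contains
$$
L=\{x_N=0\},\qquad Q=\Big\{x_N^k=\sqrt{(-1)^kN\psi}\;x_1x_3\cdots x_{2k-1}\Big\}.
$$
By the Lefschetz hyperplane theorem, $Q-kL$ vanishes in integral homology.

On the torus, the map $t_i=x_i^N/\prod x_l$ is an unramified Galois cover of $Y_z^\circ$ of odd degree $N^{N-2}$. It maps $Q$ onto one of $C_\pm$ with some odd degree $e$. The associated correspondence takes $Q-kL$ to a homologically trivial cycle that equals $eC_\pm$ on $Y_z^\circ$. By (4.2), $ef_0\in\mathcal I_0$. Since $e$ is odd, $f_0\in\mathcal I_0$. This completes the proof of (B).

### 5.4 Arbitrary covers

We turn to (C). By (G2), a fixed multiple of $\mathcal I$ lies in $\mathcal I_0$. So it is enough to prove finite generation for cycles that bound integral chains.

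Let $\Lambda'$ be the group of those $\gamma\in H_n(Y;\mathbb C)$ whose period equals $\int_\Gamma\Omega$ for an integral chain $\Gamma$ bounding some cycle. It is monodromy invariant. We claim that it is a lattice.

A power of each conjugate of $\sigma$ fixes the cycle. By (3.4), $\gamma$ then pairs rationally with the monodromy orbit of $\delta$. That orbit spans, so $\gamma$ is rational. The chain $\Gamma-\gamma$ has zero integral, so (5.1) gives $\gamma\cdot T\in\mathbb Z$. Hence $\Lambda'$ pairs integrally with the monodromy orbit of $T$. This orbit also spans, which proves the claim.

Let $S$ be the curve with function field $E$, with the points over $0,z_*,\infty$ removed. Suppose that $f_C\in E$. For a loop $g$ in $S$, the function $(g-1)\mathcal W$ is killed by $\mathcal L$ and is a chain integral for $gC-C$. So it lies in $\Lambda'$.

Now let $g$ encircle a point of $S$ where $C$ branches or degenerates. Then $g$ acts trivially on $\Lambda'$, and a power of $g$ fixes $\mathcal W$ by (N1). So $g$ itself fixes $\mathcal W$. We obtain a class in the finitely generated group $H^1(S,\Lambda')$, additive in $C$.

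If this class vanishes, then $\nu_C$ has zero rational class on a finite cover of $S$ where $C$ is defined. There are no monodromy invariants on such a cover, because an invariant vector is orthogonal to the orbit of $\delta$. By (N3), $\nu_C$ is torsion and $f_C=0$. Thus $\mathcal I_0\cap E$ is a subquotient of $H^1(S,\Lambda')$, and it is finitely generated.

Cycles modulo algebraic equivalence form a countable group, so $\mathcal I$ is countable and torsion free. Each subgroup of finite rank lies in some $E$, and so is finitely generated. By Pontryagin's criterion, a countable torsion-free abelian group with this property is free. Hence $\mathcal I$ and $\mathcal I_0$ are free, and the surjection from the Griffiths group onto $\mathcal I_0$ splits.

It remains to find the rank for the quintic. If $f_C=0$, we have seen that some rational chain has $\int_\Gamma\Omega=0$. Transversality then gives $\int_\Gamma\theta^j\Omega=0$ for $j<k$. These classes span $F^kH^n$ by (G3), so $\nu_C$ is torsion.

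Voisin [28] proved that the Abel–Jacobi image of a very general member of a complete family of non-rigid Calabi–Yau threefolds has infinite rank. Every cycle on a very general fiber extends over a finite cover of the $z$-line. So $\mathcal I_0$ has infinite rank for the mirror quintic. Finally, a very general fiber is isomorphic as a scheme to the geometric generic fiber, and has the same Griffiths group. This proves (C).

### 5.5 Boundary conditions and monodromy

Assume that $d=\prod d_\alpha$ is odd. Let $\Lambda$ be the lattice of integral periods. It lies between
$$
\Lambda_0=\mathbb Z[u^{\pm1}]\,\varpi_\delta\qquad\text{and}\qquad\Lambda_1=\{h:\ \mathcal Lh=0,\ \text{all }\ell_j(h)\in\mathbb Z\}.
$$
By irreducibility, the map $h\mapsto\ell(h)$ is injective. It therefore identifies rational periods with rational polynomials of degree less than $2k$. Under this map $\Lambda_1$ corresponds to the integer-valued polynomials.

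Dirichlet's integral gives
$$
\int_\Delta z^x\omega=\pm\frac{\Gamma(x)^N}{\prod_\alpha\Gamma(d_\alpha x)}\sim\pm\frac d{x^{2k}}\qquad(x\to0).
$$
Hence the leading logarithm of $\varpi_\delta$ is $\pm d\,(\log z/2\pi\mathrm i)^n/n!$, and $(u-1)^n\varpi_\delta=\pm d\,\varpi_0$. The elements $(u-1)^q\varpi_\delta$ are thus triangular with respect to the binomial basis of $\Lambda_1$, with diagonal entries $\pm d$. So
$$
[\Lambda_1:\Lambda_0]=d^{2k}\quad\text{is odd}. \tag{5.5}
$$

Choose a rational period $h$ such that $\mathcal W_1=2^{-2k}\varpi_{1/2}+h$ has $\ell_0=\dots=\ell_{2k-1}=0$. Since $(D^{2k}\ell)_j=(-1)^j$, all $\ell_j(\mathcal W_1)$ are integers. In particular $(u^2-1)\mathcal W_1\in\Lambda_1$.

The monodromy over $\mathbb C(\sqrt z)$ is generated by $u^2$, $\sigma$ and $u^{-1}\sigma u$. By (5.5), each of them changes $d^{2k}\mathcal W_1$ by an element of $\Lambda_0$. The same is true of $\varpi_{1/2}$. Because $d$ is odd, some integer combination of these two functions equals $2^{-2k}\varpi_{1/2}$ plus a rational period.

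This combination is the pairing of $\Omega$ with a rational multiple of a lift of $\nu_{C_+-C_-}$, shifted by a flat rational class. That section is holomorphic, transversal and admissible, and we have just shown that its monodromy is integral. Its inhomogeneous term is $2^{1-k}f_0$ by (4.4). By (B) no cycle has this term, which proves (D).

The same lattices fix the constants of integration in (4.1) for hypersurfaces. For an integral chain bounding $C_+-C_-$, the tension $\mathcal T=\int_\Gamma\Omega$ satisfies
$$
\ell_j(\mathcal T)\in\mathbb Z\ \text{ for all }j,\qquad(1+u)\mathcal T\in\Lambda .
$$
Two solutions of (4.1) with these properties differ by some $h\in\Lambda_1$ with $(1+u)h\in\Lambda$. The operator $u$ is unipotent and $\Lambda_1/\Lambda$ has odd order, so $h\in\Lambda$. These conditions therefore determine $\mathcal T$ modulo integral periods.

## 6 Summary and Conclusions

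Formula (4.2) computes the inhomogeneous Picard–Fuchs equation of every cycle over $\mathbb C(z^{1/m})$ from finitely many intersection numbers. It extends the Morrison–Walcher equation to all odd dimensions and all odd multidegrees. The congruences (5.1) and (5.2) show that the cycles $C_\pm$ give the smallest nonzero multiple of $\sqrt z$, over any field of definition.

On the mirror quintic, homologically trivial curves produce exactly the integer multiples of $15\sqrt z/(32\pi^2)$, and no other rational function of a root of $z$. The term $15\sqrt z/(64\pi^2)$ satisfies all the Hodge theoretic conditions and is not realized by any cycle.

We have not treated weighted or multi-parameter models. In weighted models other roots of $z$ do occur [6]. The argument of section 5.2 also needs modification there, because the stabilizer of a face need not generate $\tilde G/G$. It would be interesting to find the corresponding lattices, and to interpret the factor $2^{k-1}$ of (D) in the Fukaya category.

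## Appendix

Here we prove (G1)–(G3).

*Boundary strata.* A nonzero cone of the fan has an interior vector $v\in\mathbb Z^N$ with $\sum v_i=0$. The corresponding stratum is cut out by the terms of lowest $v$-weight in each equation $1-\sum_{I_\alpha}y_i=0$. Some $v_i$ is negative, so the constant term drops out of that block. Some $v_l$ is positive, so $y_l$ drops out.

The remaining $y_i$ are coordinates on the torus, and in them the truncated equations do not involve $z$. In each block, divide the surviving terms by one of them. The resulting ratios form part of a basis of characters. So the stratum is either empty, or a product of a torus and hyperplane complements $\{t_1+\dots+t_q=1\}\subset(\mathbb C^*)^q$. It is irreducible, independent of $z$, and cut out transversally. This gives smoothness along the boundary.

Lagrange multipliers give the unique critical point in $U$, and strict concavity of $\log z$ on $\Delta$ shows that it is nondegenerate. The form $\Omega$ is the residue of the invariant volume form divided by the $r$ equations. Its order along the divisor of a ray $v$ is therefore
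$$
-1-\sum_\alpha\min\Big(0,\ \min_{i\in I_\alpha}v_i\Big)\ \ge\ 0 .
$$
This proves (G1).

*Weights.* The group $H^i$ of a boundary stratum is pure of weight $2i$. So the Borel–Moore homology of a stratum in degree $2q$ has a part of weight $-2q$ only if the stratum has dimension $q$. Also $H^{BM}_{2k-2}(Y_z^\circ)=H^{2k}(Y_z^\circ)=0$, because $Y_z^\circ$ is affine of dimension $2k-1$. Removing $Y_z^\circ$ and then the strata of dimension at least $k$ in the localization sequence proves (G2).

The homology of the boundary has only even weights, while $n$ is odd. So the same sequence shows that $H^n(Y_z)\to H^n(Y_z^\circ)$ is injective.

*Irreducibility.* The local system $H^n(Y_z;\mathbb C)$ is semisimple [29]. Suppose that $\sigma$ acts trivially on an irreducible summand. That summand is then a character of $\pi_1(\mathbb C^*)$, of finite order by the monodromy theorem. It gives a nonzero invariant class on some cover $z=s^m$.

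By the global invariant cycle theorem [29], this class comes from a smooth compactification of $U_m$. By the injectivity above, it restricts to a nonzero element of $W_nH^n(U_m)$. Its pullback to $V\setminus\{s=0\}$ has lowest weight, and so extends to $V$. Averaging over $G$ gives a nonzero element of $H^n(V)^G$. This contradicts section 3.4.

Thus $\sigma$ acts nontrivially on every irreducible summand. Since $\sigma-1$ has rank one, there is only one summand. Integration of $\Omega$ is then injective on $H_n(Y_z;\mathbb C)$, and its image is spanned by the continuations of $\varpi_0$. The operator $\mathcal L$ kills $\varpi_0$. It is irreducible, because no exponent at infinity is an integer [22]. So the image is the full solution space, which proves (G3).

## References

[1] J. Walcher, *Opening mirror symmetry on the quintic*, Commun. Math. Phys. 276 (2007).

[2] R. Pandharipande, J. Solomon and J. Walcher, *Disk enumeration on the quintic 3-fold*, J. Amer. Math. Soc. 21 (2008).

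[3] D. R. Morrison and J. Walcher, *D-branes and normal functions*, arXiv:0709.4028.

[4] D. Krefl and J. Walcher, *Real mirror symmetry for one-parameter hypersurfaces*, arXiv:0805.0792.

[5] J. Knapp and E. Scheidegger, *Towards open string mirror symmetry for one-parameter Calabi–Yau hypersurfaces*, arXiv:0805.1013.

[6] J. Walcher, *Calculations for mirror symmetry with D-branes*, arXiv:0904.4905.

[7] J. Walcher, *On the arithmetic of D-brane superpotentials. Lines and conics on the mirror quintic*, arXiv:1201.6427.

[8] S. Li, B. H. Lian and S.-T. Yau, *Picard–Fuchs equations for relative periods and Abel–Jacobi map for Calabi–Yau hypersurfaces*, arXiv:0910.4215.

[9] M. Jinzenji and M. Shimizu, *Open virtual structure constants and mirror computation of open Gromov–Witten invariants of projective hypersurfaces*, arXiv:1108.4766.

[10] V. Golyshev and M. Kerr, *The arithmetic of Calabi–Yau motives and mobile higher regulators*, arXiv:2409.19549.

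[11] M. Kerr, *Three vignettes on hypergeometric normal functions*, arXiv:2602.04128.

[12] S. Bloch and H. Esnault, *The coniveau filtration and non-divisibility for algebraic cycles*, Math. Ann. 304 (1996).

[13] B. Totaro, *Complex varieties with infinite Chow groups modulo 2*, Ann. of Math. 183 (2016).

[14] T. Shioda, *An explicit algorithm for computing the Picard number of certain algebraic surfaces*, Amer. J. Math. 108 (1986).

[15] M. Asakura, N. Otsubo and T. Terasoma, *An algebro-geometric study of special values of hypergeometric functions ${}_3F_2$*, arXiv:1603.04558.

[16] M. F. Atiyah and F. Hirzebruch, *Analytic cycles on complex manifolds*, Topology 1 (1962).

[17] P. Engel, O. de Gaay Fortman and S. Schreieder, *Matroids and the integral Hodge conjecture for abelian varieties*, preprint (2025).

[18] M. Saito, *Admissible normal functions*, J. Algebraic Geom. 5 (1996).

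[19] M. Kerr and G. Pearlstein, *An exponential history of functions with logarithmic growth*, arXiv:0903.4903.

[20] K. Hori and C. Vafa, *Mirror symmetry*, hep-th/0002222.

[21] S. Bloch and M. Vlasenko, *Gamma functions, monodromy and Frobenius constants*, Commun. Number Theory Phys. 15 (2021).

[22] F. Beukers and G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).

[23] F. Pham, *Formules de Picard–Lefschetz généralisées et ramification des intégrales*, Bull. Soc. Math. France 93 (1965).

[24] J. Steenbrink, *Intersection form for quasi-homogeneous singularities*, Compositio Math. 34 (1977).

[25] F. Beukers, *Algebraic A-hypergeometric functions*, Invent. Math. 180 (2010).

[26] A. Popa and A. Zinger, *Mirror symmetry for closed, open, and unoriented Gromov–Witten invariants*, arXiv:1010.1946.

[27] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).

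[28] C. Voisin, *The Griffiths group of a general Calabi–Yau threefold is not finitely generated*, Duke Math. J. 102 (2000).

[29] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
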